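\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\qr}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fk}{\mathsf{e}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Quenched survival of heavy-tailed L\'evy processes]
{Quenched survival and localization of heavy-tailed L\'evy processes in random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

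\thanks{\emph{Key-words}: stable process, Poissonian potential, non-local Schr\"odinger operator,
parabolic Anderson model, quenched asymptotics, ground state domination, Poisson--Dirichlet distribution.\\
2020 \emph{MS Classification}: Primary 60K37, 60G51; Secondary 47D08, 60F05.}

\begin{abstract}
We determine the long-time behaviour of the survival probability $u(t,x)$ of a symmetric L\'evy process
killed by a fixed realization of a random potential, when the L\'evy density decays like $|z|^{-d-\beta}$.
With $p=d/(d+\beta)$, we prove that almost surely $\log u(t,x)=p^{-1}\log\EE u(pt,x)+O(\log t)$. For stable
processes in Poissonian potentials this gives the existence and the value of the quenched counterpart of the
Donsker--Varadhan constant, for which only bounds were known. We also find the limit law of $u(t,x)$ itself.
After a deterministic normalization, it is the mean lifetime multiplied by an independent $p$-stable random
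variable. A surviving particle escapes by one jump to a distant island, and the probabilities of the islands
are asymptotically Poisson--Dirichlet. The proofs use a form of $L^p$-ground state domination in which the
$L^p$-norm is taken over the environment.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a particle among random traps is one of the basic models of a disordered medium. Its survival
probability solves a parabolic Anderson equation, and is governed for large times by rare regions with few
traps \cite{Sz,Ko}. If the particle can make long jumps, the equation involves a non-local Schr\"odinger
operator. Such operators continue to be studied both with confining potentials \cite{KL,KKL,BK} and with
random ones \cite{KPP,Wa,JS}.

Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$, let $V\ge0$ be a stationary random potential, and put
$$
u(t,x)=\ex^x\Big[e^{-\int_0^tV(X_s)ds}\Big],\qquad m(t)=\EE\,u(t,0),
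$$
where $\EE$ is the average over $V$. The standard example is a Poissonian potential with a compactly
supported profile. In this case Donsker and Varadhan \cite{DV} found the \emph{annealed} asymptotics
for $\alpha$-stable processes, $0<\alpha\le2$:
\begin{equation}\label{eq:DV}
\lim_{t\to\infty}t^{-d/(d+\alpha)}\log m(t)=-\kappa,
\end{equation}
with an explicit constant $\kappa$. \^Okura \cite{Ok} extended this to other L\'evy processes. The
\emph{quenched} problem asks for the behaviour of $u(t,x)$ in a fixed environment. For Brownian motion it was
solved by Sznitman \cite{Sz}, who showed that $\log u(t,x)$ is almost surely asymptotic to an explicit
multiple of $t/(\log t)^{2/d}$; see also \cite{Fu}.

For jump processes the quenched problem was taken up by Kaleta and Pietruska-Pa{\l}uba \cite{KPP} and by
Wang \cite{Wa}. They obtained exact limits when the L\'evy density decays fast enough. For polynomial decay,
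and in particular for stable processes with $\alpha<2$, they identified the order of $\log u(t,x)$,
but their upper and lower bounds have different constants. Whether the limit exists, and what it equals, was
left open there and, as far as we know, has remained open. The aim of this paper is to answer this question
and to describe $u(t,x)$ up to a factor $1+o(1)$.

Our starting point is the idea of $L^p$-\emph{ground state domination}, due to Kaleta, Kwa\'snicki and
L\H orinczi \cite{KKL}. For confining potentials they reduce contractivity questions to a comparison, in a
scale of $L^p$-spaces, between the mass $u(t,\cdot)$ and the ground state. The ground state is controlled by the
L\'evy density $\nu$, because one long jump dominates several (the jump-paring property of \cite{KL}).
Thus everything depends on the competition between staying in place and making one jump, and on which powers
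of the ground state are integrable. A stationary potential has no confining well, but it has infinitely many local
wells. We dominate the mass by a sum of $\nu$-shaped profiles, one for each well, and we take
the $L^p$-norm of this sum over the environment. If $\nu(z)$ is of order $|z|^{-d-\beta}$, the relevant exponent is
\begin{equation}\label{eq:p}
p=\frac{d}{d+\beta},
\end{equation}
the one at which $\nu^p$ ceases to be integrable at infinity.

Our results are the following. In Section \ref{sec:dom} we prove the domination estimate for an arbitrary
non-negative potential (Theorem \ref{thm:dom}). In Section \ref{sec:random} we apply it to stationary
potentials with a finite range of dependence and a stretched-exponential annealed decay. We show in
Theorem \ref{thm:as} that almost surely
$$
\log u(t,x)=\frac1p\log m(pt)+O(\log t),
$$
and that the same formula holds for all $L^q(\PP)$-norms of $u(t,x)$ with $0<q\le p$. For the isotropic
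$\alpha$-stable process and $\kappa$ as in \eqref{eq:DV}, it follows that almost surely
\begin{equation}\label{eq:stable}
\lim_{t\to\infty}t^{-d/(d+\alpha)}\log u(t,x)=-\Big(1+\frac\alpha d\Big)^{\alpha/(d+\alpha)}\kappa .
\end{equation}
Theorem \ref{thm:law} goes beyond the logarithmic scale. There is a deterministic function $a(t)$ such that
$u(t,x)/a(t)$ converges in law to $g(x)S$, where $g(x)=\int_0^\infty u(s,x)ds$ and $S$ is a positive
$p$-stable variable independent of $V$. A particle conditioned to survive waits for a time of order one, jumps
to an island at a stretched-exponential distance, and stays there. The probabilities with which it chooses the
islands converge to the Poisson--Dirichlet law $\mathrm{PD}(p,0)$. In particular no single island carries
almost all of the mass, unlike for the nearest-neighbour walk among obstacles \cite{DX}.

Several ingredients come from earlier work. Lower bounds based on a jump into a distant clearing appear in
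\cite{KPP,Wa}; the new part of \eqref{eq:stable} is the matching upper bound. A lattice model with long jumps
and unbounded Weibull potentials was studied in \cite{MZ}. Fractional moments are a standard tool of
localization theory \cite{AM}. Stable limits for sums of random exponentials, and for averages of $u(t,\cdot)$
over growing boxes in nearest-neighbour models, were studied in \cite{BBM,BMR,GS}. In our problem the starting
point is fixed, and the stable law is produced by the tail of $\nu$, as in the series representation of \cite{LWZ}.

\subsection*{Notation}
We write $\pr^x,\ex^x$ for the process and $\PP,\EE$ for the environment. The letters $C,c$ denote positive
constants which may change from line to line. They depend only on the process and, in Section \ref{sec:random},
on the law of $V$. All estimates involving $t$ are meant for sufficiently large $t$. In Section \ref{sec:random}
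the threshold may depend on the parameters $x$, $q$ and $K$, but $C$ and $c$ do not. We write
$[y]\in\Z^d$ for the coordinatewise integer part of $y\in\R^d$, and
$$
k(y)=(1+|y|)^{-d-\beta},\qquad\text{so that}\qquad k(y)^p=(1+|y|)^{-d}.
$$

\section{Domination of the mass by local ground states}\label{sec:dom}

Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$, $d\ge1$, satisfying the following conditions.
\begin{itemize}
\item[\textbf{(A1)}] \emph{\textbf{L\'evy density:}} Outside some ball the L\'evy measure has a density $\nu$, and
$\nu(z)/\nu_\infty(z)\to1$ as $|z|\to\infty$. Here $\nu_\infty$ is continuous and strictly positive on
$\R^d\setminus\{0\}$, and homogeneous of degree $-d-\beta$ for some $\beta>0$.
\item[\textbf{(A2)}] \emph{\textbf{Transition density:}} $X_1$ has a bounded density.
\end{itemize}
In this section $V\ge0$ is an arbitrary locally bounded Borel function, and no constant or threshold depends
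on it. Put $\fk_s=\exp(-\int_0^sV(X_r)dr)$, so that $u(s,x)=\ex^x\fk_s$. For a bounded open set $B$ with exit
time $\tau_B$, the operators
$$
T^B_sf(y)=\ex^y[\fk_sf(X_s);\,s<\tau_B]
$$
form a strongly continuous semigroup of symmetric, positivity preserving contractions on $L^2(B)$. We define
the \emph{ground state energy} $\lambda(B)$ and the \emph{heat content} $W_B$ by
$$
\|T_s^B\|=e^{-s\lambda(B)},\qquad W_B(s)=\int_BT_s^B\1(y)\,dy .
$$

\begin{lemma}\label{lem:W}
For every bounded open set $B$ the following hold.
\begin{itemize}
\item[(i)] $W_B(s)\le|B|e^{-s\lambda(B)}$ and $e^{-s(\lambda(B)\wedge1)}\le CW_B(s)+e^{-s}$, for $s\ge0$.
\item[(ii)] $W_B(t)\le W_B(t-s)\le e^{\mu s}\big(W_B(t)+|B|e^{-\mu t}\big)$, for $0\le s\le t$ and $\mu>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (i) is clear, and in the second we may assume that $\lambda=\lambda(B)<1$. By (A2) the operator
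$T_1^B$ is compact, and maps $L^2(B)$ to $L^\infty(B)$ with norm at most $C$. Hence there is a normalized ground
state $\varphi$, and $\|\varphi\|_\infty=e^{\lambda}\|T_1^B\varphi\|_\infty\le C$. Thus
$e^{-s\lambda}=\langle\varphi,T_s^B\varphi\rangle\le CW_B(s)$.

By the spectral theorem, $W_B(s)=\int_{[0,\infty)}e^{-sr}\varrho(dr)$ for a measure $\varrho$ of mass $|B|$.
To get (ii), bound $e^{-(t-s)r}$ by $e^{\mu s}e^{-tr}$ if $r\le\mu$, and by $e^{\mu s}e^{-\mu t}$ if $r>\mu$.
\end{proof}

For large $M$ let $\sigma_M$ be the time of the first jump longer than $M$. These jumps form a compound Poisson
process independent of the rest of $X$. Therefore, for Borel $F\ge0$,
\begin{equation}\label{eq:jump}
\ex^x\big[\fk_{\sigma_M}F(\sigma_M,X_{\sigma_M-},X_{\sigma_M})\big]
=\int_0^\infty\ex^x\Big[\fk_s\int_{|y-X_s|>M}F(s,X_s,y)\nu(y-X_s)\,dy;\ s<\sigma_M\Big]ds .
\end{equation}

Now fix a large time $t$ and set
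$$
\ell=t^{2/\beta},\qquad L=t^2\ell .
$$
Write $X_s=X_0+Y_s+Z_s$, where $Z$ is the sum of the jumps longer than $\ell$, and $Y$ is the independent
remainder. By (A1) the jump rate $J$ of $Z$ is comparable to $t^{-2}$. The number $N$ of jumps of $Z$ in $[0,t]$
is thus Poisson with mean $Jt\le1$. The jumps of $Y$ are bounded by $\ell$, so by symmetry each coordinate
satisfies $\ex\exp(\pm Y_t^i/\ell)\le e^{Ct}$. Doob's inequality and the Poisson tail give
\begin{equation}\label{eq:tails}
\pr\Big(\sup_{s\le t}|Y_s|\ge L\Big)\le2d\,e^{Ct-t^2/\sqrt d}\le e^{-t},\qquad \pr(N>t)\le e^{-t}.
\end{equation}

\begin{definition}[\textbf{Dominating sum}]
For $n\in\Z^d$ let $\Lambda_n=\lambda(B(n,2L))\wedge1$. For $A\subset\Z^d$, $x\in\R^d$ and $s\ge0$ let
$$
\Sigma_s(x,A)=\sum_{n\in A}k(n-x)e^{-s\Lambda_n},\qquad \Sigma_s(x)=\Sigma_s(x,\Z^d).
$$
\end{definition}

The $n$-th term models the ground state of the well at $n$ after time $s$: it decays in time at the local ground
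state energy, and in space like $\nu$. The next lemma replaces the potential by these energies. Its constant
does not deteriorate with the number of long jumps.

\begin{lemma}\label{lem:cond}
For all $x\in\R^d$ and $0\le s\le t$,
$$
\ex^x[\fk_s\mid Z]\le CL^d\max_{r\le s}\exp\big(-s\Lambda_{[x+Z_r]}\big).
$$
\end{lemma}

\begin{proof}
Since $\Lambda_n\le1$, we may assume that $s\ge1$, and by \eqref{eq:tails} we may restrict the expectation to the
event that $Y$ stays in $U=B(0,L)$ up to time $s$. Let $P^y_r$ be the Feynman--Kac semigroup on $L^2(U)$ of the
process $Y$, killed on leaving $U$, with potential $V(y+\cdot)$. With probability $e^{-Jr}$ the process $Z$
does not jump before time $r$. So, after a translation, $e^{-Jr}P_r^y$ is dominated by $T_r^{B([y],2L)}$. Hence
$$
\|P_r^y\|\le\exp\big(Jr-r\Lambda_{[y]}\big).
$$
For the same reason $Y_1$ has a density bounded by $C$.

Let $y_1,\dots,y_i$ be the successive values of $x+Z$ on $[1,s]$, and let $r_1,\dots,r_i$ be the times spent at
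them. Discard the potential and the killing on $[0,1)$. By the Markov property of $Y$, the restricted
conditional expectation is at most
$$
C\big\langle\1_U,P^{y_1}_{r_1}\cdots P^{y_i}_{r_i}\1_U\big\rangle
\le C|U|\,e^{Jt}\exp\Big(-(s-1)\min_{j\le i}\Lambda_{[y_j]}\Big).
$$
As $Jt\le1$ and $\Lambda_n\le1$, the claim follows.
\end{proof}

\begin{theorem}\emph{\textbf{(Domination of the mass)}}\label{thm:dom}
Assume (A1)--(A2), and let $x\in\R^d$.
\begin{itemize}
\item[(i)] For $0\le s\le t$ and $A\subset\Z^d$,
$$
\ex^x\big[\fk_s;\ [x+Z_r]\in A\text{ for all }r\le s\big]\le t^C\,\Sigma_s(x,A).
$$
In particular, $u(s,x)\le t^C\Sigma_s(x)$.
\item[(ii)] Let $M\ge\ell$, and let $E_M$ be the event that $X$ makes at least two jumps longer than $M$ in
$[0,t]$. Then
$$
\ex^x[\fk_t;E_M]\le t^CM^{-\beta}\,\Sigma_t(x).
$$
\item[(iii)] Let $\chi(x)=\int_0^1\ex^x[\fk_s;\,s<\tau_{B(x,1)}]\,ds>0$. If $|n-x|\ge4L$, then
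$$
u(t,x)\ge c\,\chi(x)\,k(n-x)\,W_{B(n,2L)}(t).
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $z_1,z_2,\dots$ be the jumps of $Z$. They are independent of each other and of $N$, with density
$J^{-1}\nu\1_{\{|z|>\ell\}}$. Put $\bar z_i=z_1+\dots+z_i$ and $f(n)=\1_A(n)e^{-s\Lambda_n}$. By Lemma
\ref{lem:cond}, the left-hand side is at most
\begin{equation}\label{eq:sum}
CL^d\,\ex\sum_{i=0}^Nf([x+\bar z_i]).
\end{equation}
The term $i=0$ of the sum is at most $C\Sigma_s(x,A)$. For $1\le j\le i$ let $H_{ij}$ be the event that $z_j$ is
the longest of $z_1,\dots,z_i$. On $H_{ij}$ we have $|z_j|\ge|\bar z_i|/i$, and so
$\nu(z_j)\le Ci^{d+\beta}k(\bar z_i)$. Integrating over $z_j$ with the other variables fixed, we get
\begin{equation}\label{eq:pare}
\ex\big[f([x+\bar z_i])\1_{H_{ij}}\,\big|\,N,(z_{j'})_{j'\ne j}\big]
\le\frac{Ci^{d+\beta}}{J}\int k(y)f([x+y])\,dy\le\frac{Ci^{d+\beta}}{J}\,\Sigma_s(x,A).
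\end{equation}
Now sum over $j\le i\le N$. Each moment of $N$ is bounded uniformly in $t$, while $L$ and $1/J$ are bounded by
powers of $t$. This proves (i).

(ii) The event $E_M$ is determined by $Z$, so \eqref{eq:sum} holds with $s=t$, $A=\Z^d$ and with $\1_{E_M}$
inside the expectation. For $i=0$ use $\pr(E_M)\le CtM^{-\beta}$. For $i\ge1$ note that, whatever $j$ is,
$E_M$ implies that $|z_{j'}|>M$ for some $j'\le N$ with $j'\ne j$. This last event does not involve $z_j$, and
its probability given $N$ is at most $CNM^{-\beta}/J$. Multiply \eqref{eq:pare} by its indicator and sum as before.

(iii) We keep only the paths which jump from $B(x,1)$ into $B(n,2L)$ at time $\sigma_\ell\le1$ and then stay in
$B(n,2L)$. For $y'\in B(x,1)$ and $y\in B(n,2L)$ we have $|y-y'|>\ell$ and $\nu(y-y')\ge ck(n-x)$. Also,
$s<\tau_{B(x,1)}$ implies $s<\sigma_\ell$. The strong Markov property and \eqref{eq:jump} give
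$$
u(t,x)\ge ck(n-x)\int_0^1\ex^x[\fk_s;\,s<\tau_{B(x,1)}]\,W_{B(n,2L)}(t-s)\,ds,
$$
and $W_{B(n,2L)}$ is non-increasing.
\end{proof}

\begin{remark}
Estimate \eqref{eq:pare} is the jump-paring property in the form suited to polynomial tails. In Section
\ref{sec:law} it will be essential that the exponent $C$ in (ii) does not depend on $M$. Taking for $M$ a high
power of $t$ then compensates for all the polynomial losses.
\end{remark}

\section{Quenched behaviour in random potentials}\label{sec:random}

\subsection{Random potentials and local ground state energies}

From now on $V$ is random. In addition to (A1)--(A2) we assume the following.
\begin{itemize}
\item[\textbf{(A3)}] \emph{\textbf{Environment:}} $V\ge0$ is a jointly measurable, locally bounded, stationary
random field. There is $r_0>0$ such that the restrictions of $V$ to any two sets at distance at least $r_0$ are
independent.
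\item[\textbf{(A4)}] \emph{\textbf{Annealed decay:}} There are $\kappa>0$ and $\gamma\in(0,1)$ such that
$t^{-\gamma}\log m(t)\to-\kappa$ as $t\to\infty$.
\end{itemize}
Fix $x\in\R^d$, let $p$ be given by \eqref{eq:p}, and put
$$
b(t)=m(pt)^{1/p},\qquad \delta=\frac{1-\gamma}{4},\qquad \xi_n=e^{-t\Lambda_n}.
$$
Since $1-3\delta>\gamma$, for every constant $C$ we have
\begin{equation}\label{eq:negl}
t^C\exp(-t^{1-3\delta})=o(b(t)).
\end{equation}
The variables $\Lambda_n$ are identically distributed. They are independent when $n$ runs over the lattice
$\mathcal L=\lceil5L\rceil\Z^d$. By stationarity $\EE W_B(s)\le|B|m(s)$, and $e^{-s}\le Cm(s)$ by (A4). So Lemma
\ref{lem:W}\,(i) yields, for $|B|\ge1$ and $s\ge0$,
\begin{equation}\label{eq:lif}
\EE\,e^{-s(\lambda(B)\wedge1)}\le C|B|\,m(s).
\end{equation}

\begin{lemma}\label{lem:mom}
The following hold.
\begin{itemize}
\item[(i)] $t^{-C}m(s)\le\EE e^{-s\Lambda_0}\le t^Cm(s)$ for $0\le s\le t$.
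\item[(ii)] $\PP(\Lambda_0\le t^{-\delta})$ tends to zero faster than any power of $t$.
\item[(iii)] For $p\le q\le1$ and $A\subset\Z^d$,
$$
\EE\,\Sigma_t(x,A)^q\le t^Cm(qt)\sum_{n\in A,\ |n|\le e^t}(1+|n|)^{-d}+t^Ce^{-q\beta t}.
$$
In particular, $\EE\,\Sigma_t(x)^q\le t^Cm(qt)$.
\item[(iv)] There is a deterministic $h=h(t)>0$ such that $\pi=\PP(\xi_0\ge h)$ satisfies
$h\pi^{1/p}\ge t^{-C}b(t)$. Moreover, $\pi$ tends to zero faster than any power of $t$, and $\xi_n\ge h$ implies
$W_{B(n,2L)}(t)\ge ch$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The upper bound is \eqref{eq:lif}. The lower bound follows by averaging $u(s,0)\le t^C\Sigma_s(0)$.

(ii) By Markov's inequality and (i), the probability is at most $e\,t^Cm(t^\delta)$. Now use (A4).

(iii) We have $k(n-x)\le tk(n)$ for large $t$. As $\xi_n\le1$, the terms with $|n|>e^t$ add up to at most
$Cte^{-\beta t}$. For the other terms use $(\sum a_n)^q\le\sum a_n^q$, the bound $k^q\le k^p$, and (i).

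(iv) Since $e^{-t}\le\xi_0\le1$, we have
$$
t^{-C}m(pt)\le\EE\xi_0^p\le\sum_{i=1}^{\lceil t\rceil}e^{-p(i-1)}\,\PP(\xi_0\ge e^{-i}).
$$
Take $h=e^{-i}$, where $i$ is the index of the largest term. This gives the first claim. In particular
$h\ge t^{-C}b(t)\ge\exp(-t^{1-\delta})\ge2e^{-t}$ by \eqref{eq:negl}. The other two claims now follow from (ii)
and from Lemma \ref{lem:W}\,(i).
\end{proof}

\subsection{Almost sure asymptotics and fractional moments}

\begin{theorem}\emph{\textbf{(Quenched asymptotics)}}\label{thm:as}
Assume (A1)--(A4), and let $x\in\R^d$.
\begin{itemize}
\item[(i)] Almost surely, as $t\to\infty$,
$$
\log u(t,x)=\frac1p\log m(pt)+O(\log t).
$$
In particular, $t^{-\gamma}\log u(t,x)\to-\kappa p^{\gamma-1}$ almost surely.
\item[(ii)] For $0<q\le1$ and $\bar q=\max(p,q)$,
$$
\frac1q\log\EE\,u(t,x)^q=\frac1{\bar q}\log m(\bar qt)+O(\log t).
$$
\end{itemize}
\end{theorem}

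\begin{proof}
Theorem \ref{thm:dom}\,(i) and Lemma \ref{lem:mom}\,(iii) give
\begin{equation}\label{eq:up}
\EE\,u(t,x)^q\le t^Cm(qt),\qquad p\le q\le1 .
\end{equation}
For a lower bound, take $h$ and $\pi$ from Lemma \ref{lem:mom}\,(iv), and consider the $\lceil t/\pi\rceil$ points of
$\mathcal L\setminus\{0\}$ closest to the origin. They satisfy $4L\le|n-x|\le CL(t/\pi)^{1/d}$, and hence
$k(n-x)\ge t^{-C}\pi^{1/p}$. By independence, $\xi_n\ge h$ for at least one of them, except on an event of
probability at most $(1-\pi)^{t/\pi}\le e^{-t}$. By Theorem \ref{thm:dom}\,(iii) and the choice of $h$,
\begin{equation}\label{eq:low}
\PP\big(u(t,x)\ge\chi(x)\,t^{-C}b(t)\big)\ge1-e^{-t}.
\end{equation}

By \eqref{eq:up} with $q=p$, Markov's inequality, \eqref{eq:low} and the Borel--Cantelli lemma, almost surely
$t^{-C}b(t)\le u(t,x)\le t^Cb(t)$ for all large integers $t$. Both $u(\cdot,x)$ and $b$ are non-increasing. Lemma
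\ref{lem:mom}\,(i), applied with $t+1$ in place of $t$, and the bound $\Lambda_0\le1$ show that
$b(t+1)\ge t^{-C}b(t)$. This proves (i).

For $q\le p$, part (ii) follows from \eqref{eq:up}, Jensen's inequality and \eqref{eq:low}. For $q>p$ it remains
to reverse \eqref{eq:up}. Apply Theorem \ref{thm:dom}\,(iii) with a point $n\in\mathcal L\setminus\{0\}$ closest to the
origin. The variables $\chi(x)$ and $W=W_{B(n,2L)}(t)$ are independent, so $\EE u(t,x)^q\ge t^{-C}\EE W^q$. By
Lemmas \ref{lem:mom}\,(i) and \ref{lem:W}\,(i),
$$
t^{-C}m(qt)\le\EE\xi_n^q\le C\,\EE W^q+e^{-qt},
$$
and the last term is negligible by (A4).
\end{proof}

\subsection{Limit law and localization}\label{sec:law}

Let $K>0$ and $R=t^K$. For $j\in\Z^d$ let $B_j=Rj+(0,R-r_0)^d$. By (A3) the heat contents $W_j=W_{B_j}(t)$ are
independent and identically distributed. Define
$$
a(t)=\Big(v\,\Gamma(1-p)\,R^{-d}\,\EE W_0^p\Big)^{1/p},\qquad v=\big|\{z:\nu_\infty(z)>1\}\big| .
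$$
The \emph{mean lifetime} $g(x)=\int_0^\infty u(s,x)ds$ is strictly positive. It is almost surely finite, because $m$ is
integrable. The law of the particle conditioned to survive up to time $t$ is
$$
\qr_t^x(\,\cdot\,)=\ex^x[\fk_t;\,\cdot\,]/u(t,x).
$$
Let $\eta_1>\eta_2>\dots$ be the points of a Poisson process on $(0,\infty)$ with intensity
$p\,r^{-1-p}dr/\Gamma(1-p)$, independent of $V$, and let $S=\sum_i\eta_i$. Then $\EE e^{-\theta S}=e^{-\theta^p}$ for
$\theta\ge0$, and $(\eta_i/S)_{i\ge1}$ has the Poisson--Dirichlet law $\mathrm{PD}(p,0)$; see \cite{PY}.

\begin{theorem}\emph{\textbf{(Limit law and localization)}}\label{thm:law}
Assume (A1)--(A4). There is $K_0$ such that for every $K\ge K_0$ and $x\in\R^d$ the following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $u(t,x)/a(t)$ converges in law to $g(x)S$. For every $y\in\R^d$, the ratio $u(t,x)/u(t,y)$ converges in
probability to $g(x)/g(y)$.
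\item[(ii)] The decreasing rearrangement of the numbers $\qr_t^x\big(X_t\in Rj+[0,R)^d\big)$, $j\in\Z^d$, converges in
law in $\ell^1$ to $\mathrm{PD}(p,0)$.
\item[(iii)] Let $\sigma$ be the time of the first jump longer than $\sqrt R$, and let
$r_*=\kappa(1-\gamma)p^\gamma/d$. For all $s_0,\varepsilon>0$, in probability,
\begin{gather*}
\qr_t^x\big(\sigma\le s_0,\ X\text{ stays in a single cube $B_j$ during }[\sigma,t]\big)
\longrightarrow\frac1{g(x)}\int_0^{s_0}u(s,x)\,ds,\\
\qr_t^x\big(\big|t^{-\gamma}\log|X_t|-r_*\big|>\varepsilon\big)\longrightarrow0 .
\end{gather*}
\end{itemize}
\end{theorem}

We assume from now on that $K\ge6+4/\beta$, so that $\sqrt R\ge tL$. The proof compares $u(t,x)/a(t)$ with the sum of
the independent variables
$$
\zeta_j=\nu_\infty(Rj)W_j/a(t)\quad\text{for }|j|>t,\qquad\qquad \zeta_j=0\quad\text{for }|j|\le t .
$$
We first study these variables.

\begin{lemma}\label{lem:zeta}
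The following hold.
\begin{itemize}
\item[(i)] $a(t)\ge t^{-C}b(t)$, with $C$ independent of $K$.
\item[(ii)] The decreasing rearrangement of $(\zeta_j)$ converges in law in $\ell^1$ to $(\eta_i)$, jointly with any
fixed random variable determined by $V$.
\item[(iii)] For every $\varepsilon>0$, the sum of $\zeta_j$ over all $j\neq0$ with
$\big|t^{-\gamma}\log|j|-r_*\big|>\varepsilon$ tends to zero in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cube $B_0$ contains $N_1$ balls $B(n,2L)$ with $n\in\mathcal L$, where $N_1$ is comparable to $(R/L)^d$. By Lemma
\ref{lem:mom}\,(iv), $N_1\pi\le1$ for large $t$. So with probability $1-(1-\pi)^{N_1}\ge N_1\pi/2$ one of these balls
has $\xi_n\ge h$, and then $W_0\ge ch$. Thus $\EE W_0^p\ge cN_1\pi h^p\ge t^{-C}R^db(t)^p$.

(ii) Let $\Theta=R^{-d-\beta}W_0/a(t)$. For $|j|>t$ the variable $\zeta_j$ has the law of $\nu_\infty(j)\Theta$, and
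$$
\EE\Theta^p=\frac1{v\,\Gamma(1-p)} .
$$
For $0<q<1$, Lemma \ref{lem:W}\,(i) and \eqref{eq:lif} give $\EE W_0^q\le CR^{2d}m(qt)$. Together with (i) and (A4)
this implies
\begin{equation}\label{eq:psi}
\EE\Theta^q\le\exp\big((\psi(q)+o(1))t^\gamma\big),\qquad \psi(q)=\kappa\big(qp^{\gamma-1}-q^\gamma\big).
\end{equation}
Note that $\psi(p/2)<0$. Hence for all fixed $r,r'>0$,
\begin{equation}\label{eq:rare}
t^d\,\PP(\Theta>r)\to0,\qquad \EE[\Theta^p;\,\Theta\le r']\le(r')^{p/2}\,\EE\Theta^{p/2}\to0 .
\end{equation}
Let $\mathcal N(y)$ be the number of $j\in\Z^d\setminus\{0\}$ with $y\,\nu_\infty(j)>1$. By homogeneity and continuity of
$\nu_\infty$, we have $\mathcal N(y)\le Cy^p$ for all $y\ge0$, and $\mathcal N(y)/y^p\to v$ as $y\to\infty$. Since
$\sum_{j\ne0}\PP(\nu_\infty(j)\Theta>r)=\EE\,\mathcal N(\Theta/r)$, it follows from \eqref{eq:rare} that for every $r>0$
$$
\sum_j\PP(\zeta_j>r)\to\frac{r^{-p}}{\Gamma(1-p)},\qquad \sup_j\PP(\zeta_j>r)\to0,\qquad
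\sum_j\PP(\zeta_j>r)\le Cr^{-p}.
$$
By the Poisson limit theorem for null arrays \cite[Ch.~16]{Ka}, the first two relations show that the points $\zeta_j$
converge in law on $(0,\infty]$ to the points $\eta_i$. The third gives
$\EE\sum_j\zeta_j\1_{\{\zeta_j\le r\}}\le Cr^{1-p}$ uniformly in $t$, which upgrades this to convergence in $\ell^1$.
Finally, for large $t$ the family $(\zeta_j)$ is independent of the restriction of $V$ to any fixed ball. Every random
variable determined by $V$ is a limit in probability of variables determined by such restrictions. This gives the
joint convergence.

(iii) Let $r>0$. Consider the sum of $\zeta_j$ over $|j|\le\exp(rt^\gamma)$ if $q<p$, and over $|j|\ge\exp(rt^\gamma)$ if
$p<q<1$. We have $\nu_\infty(j)^q\le C|j|^{-dq/p}$. So by subadditivity and \eqref{eq:psi}, in both cases the $q$-th
moment of the sum is at most
$$
\exp\Big(\big(\psi(q)+rd(1-q/p)+o(1)\big)t^\gamma\Big).
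$$
The function $\psi(q)+rd(1-q/p)$ vanishes at $q=p$, and its derivative there is $(r_*-r)d/p$. If $r<r_*$, it is
therefore negative for $q$ slightly below $p$. If $r>r_*$, it is negative for $q$ slightly above $p$.
\end{proof}

Next we isolate the paths which carry the mass. Put $M=\sqrt R$ and $D=2tM$, so that $\sigma=\sigma_M$. For $|j|>t$ let
$$
\cG_j=\big\{\sigma\le t,\ \ |X_{\sigma-}-x|\le D,\ \ X_r\in B_j\text{ for all }r\in[\sigma,t]\big\}.
$$
These events are disjoint. Denote their union by $\cG$.

\begin{proposition}\emph{\textbf{(One jump carries the mass)}}\label{prop:one}
There is $K_0$ such that for $K\ge K_0$ and $s_0\in(0,\infty]$, in probability,
\begin{gather}
a(t)^{-1}\,\ex^x[\fk_t;\cG^c]\to0,\label{eq:bad}\\
\sum_{|j|>t}\Big|\,a(t)^{-1}\,\ex^x[\fk_t;\,\cG_j,\ \sigma\le s_0]-\zeta_j\int_0^{s_0}u(s,x)\,ds\,\Big|\to0 .\label{eq:good}
\end{gather}
\end{proposition}

\begin{proof}
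Let $A_0=\{n\in\Z^d:|n|\le t^2R\}$ and $\Omega_t=\{\Lambda_n>t^{-\delta}\text{ for all }n\in A_0\}$. By Lemma
\ref{lem:mom}\,(ii), $\PP(\Omega_t)\to1$. On $\Omega_t$ we have
\begin{equation}\label{eq:near}
\Sigma_s(x,A_0)\le C\exp(-st^{-\delta}),\qquad s\ge0 .
\end{equation}

We begin with \eqref{eq:bad}. Let $F$ be the complement in $\R^d$ of $\bigcup_{|j|>t}B_j$, and let $A$ be the set of
$n\in\Z^d$ within distance $2D$ of $F$. Note that $x\in F$. Consider a path with $N\le t$ and
$\sup_{s\le t}|Y_s|<L$ for which $E_M$ does not occur. For $r\le t$ with $r<\sigma$ we have $|Z_r|\le tM$ and
$|X_r-x|\le D$. If $\sigma\le t$ and $z$ is the jump at time $\sigma$, then for $r\in[\sigma,t]$ we have
$|Z_r-z|\le tM$ and $|X_r-x-z|\le D$. So either $\cG$ occurs, or $\sigma>t$, or $x+z$ lies within distance $D$ of $F$. In
the last two cases $[x+Z_r]\in A$ for all $r\le t$. By \eqref{eq:tails} and Theorem \ref{thm:dom}\,(i)--(ii),
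$$
\ex^x[\fk_t;\cG^c]\le2e^{-t}+t^C\Big(M^{-\beta}\Sigma_t(x)+\Sigma_t(x,A_0)+\Sigma_t(x,A\setminus A_0)\Big).
$$
A point of $A\setminus A_0$ lies in a cube $Rj+[0,R)^d$ with $|j|>t$, within distance $2D+r_0$ of its boundary. Such
points form a fraction at most $CD/R=Ct/M$ of the lattice points of that cube. Consequently
$$
\sum_{n\in A\setminus A_0,\ |n|\le e^t}(1+|n|)^{-d}\le\frac{Ct}{M}\sum_{0<|j|\le e^t}|j|^{-d}\le\frac{Ct^2}{M}.
$$
Lemma \ref{lem:mom}\,(iii) with $q=p$ and \eqref{eq:near} now give
$$
\EE\Big[\big(\ex^x[\fk_t;\cG^c]\big)^p;\ \Omega_t\Big]
\le t^C\big(M^{-\beta p}+M^{-1}\big)\,b(t)^p+t^C\exp(-pt^{1-\delta}).
$$
The exponent $C$ does not depend on $K$, and $M=t^{K/2}$. By Lemma \ref{lem:zeta}\,(i) and \eqref{eq:negl}, the
right-hand side is $o(a(t)^p)$ once $K$ is large enough. This determines $K_0$ and proves \eqref{eq:bad}.

We turn to \eqref{eq:good}. If $|j|>t$, $y\in B_j$ and $|y'-x|\le D$, then $|y-y'|>M$ and $|y-y'-Rj|\le CR$. By (A1),
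$\nu(y-y')=(1+o(1))\nu_\infty(Rj)$, uniformly in $j,y,y'$. So \eqref{eq:jump} and the strong Markov property yield
\begin{equation}\label{eq:uj}
\ex^x[\fk_t;\,\cG_j,\ \sigma\le s_0]=(1+o(1))\,\nu_\infty(Rj)\int_0^{t\wedge s_0}w(s)\,W_{B_j}(t-s)\,ds,
\end{equation}
uniformly in $j$ and $V$, where
$$
w(s)=\ex^x\big[\fk_s;\ s<\sigma,\ |X_s-x|\le D\big].
$$
Clearly $w(s)\le u(s,x)$, and $w(s)\to u(s,x)$ as $t\to\infty$ for each $s$. By dominated convergence,
$$
I_t:=\int_0^{t\wedge s_0}w(s)\,ds\longrightarrow\int_0^{s_0}u(s,x)\,ds\qquad\text{almost surely.}
$$
If $s<\sigma$, $s\le t$ and $N\le t$, then $[x+Z_r]\in A_0$ for all $r\le s$. Hence, on $\Omega_t$, Theorem
\ref{thm:dom}\,(i), \eqref{eq:near} and \eqref{eq:tails} give $w(s)\le t^C\exp(-st^{-\delta})$ for $s\le t$. Take
$\mu=t^{-3\delta}$ and split the next integral at $s=t^{2\delta}$. On $\Omega_t$ we obtain
$$
I_t':=\int_0^t(e^{\mu s}-1)w(s)\,ds\le\big(e^{t^{-\delta}}-1\big)g(x)+t^C\int_{t^{2\delta}}^\infty e^{-st^{-\delta}/2}ds ,
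$$
so $I_t'\to0$ in probability. By Lemma \ref{lem:W}\,(ii), the integral in \eqref{eq:uj} lies between
$$
I_tW_j\qquad\text{and}\qquad(I_t+I_t')\big(W_j+R^d\exp(-t^{1-3\delta})\big).
$$
We have $\sum_{j\ne0}\nu_\infty(Rj)R^d\le C$. Also $\exp(-t^{1-3\delta})=o(a(t))$, by \eqref{eq:negl} and Lemma
\ref{lem:zeta}\,(i). Since the sums $\sum_j\zeta_j$ are tight by Lemma \ref{lem:zeta}\,(ii), \eqref{eq:good} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $S_t=\sum_j\zeta_j$. By Lemma \ref{lem:zeta}\,(ii), the pair $(g(x),S_t)$ converges in law to $(g(x),S)$, and $S>0$
almost surely. Proposition \ref{prop:one} with $s_0=\infty$ shows that
$$
u(t,x)/a(t)-g(x)S_t\to0\qquad\text{in probability.}
$$
As $S_t$ does not depend on $x$, this proves (i). Dividing \eqref{eq:bad} and \eqref{eq:good} by $u(t,x)/a(t)$, we get
$\qr_t^x(\cG)\to1$ and
$$
\sum_{j\in\Z^d}\Big|\,\qr_t^x\big(X_t\in Rj+[0,R)^d\big)-\frac{\zeta_j}{S_t}\,\Big|\to0\qquad\text{in probability.}
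$$
Decreasing rearrangement is a contraction in $\ell^1$, so (ii) follows from Lemma \ref{lem:zeta}\,(ii). On $\cG_j$ we have
$\log|X_t|=\log|j|+O(\log t)$, so the second limit in (iii) follows from Lemma \ref{lem:zeta}\,(iii). The first limit in
(iii) follows from $\qr_t^x(\cG)\to1$ and \eqref{eq:good} with finite $s_0$.
\end{proof}

\begin{remark}
\noindent
\begin{itemize}
\item[(1)] Theorems \ref{thm:as} and \ref{thm:law} together show that $\log a(t)=p^{-1}\log m(pt)+O(\log t)$. They also show
that $\log u(t,x)-\log a(t)$ is tight, with a non-degenerate limit.
\item[(2)] For confining potentials $u(t,x)/u(t,y)$ converges to the ratio of the values of the ground state. By Theorem
\ref{thm:law}\,(i), here this role is played by the mean lifetime. The reason is that the particle leaves for a distant
island at a small rate which is almost independent of its position, for as long as it is alive.
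\item[(3)] The side $t^K$ of the cubes is negligible compared with the distance travelled, but we do not claim that it is
the true size of the islands.
\end{itemize}
\end{remark}

\section{Examples}

Let $(y_i)$ be a Poisson point process in $\R^d$ of intensity $\rho>0$, and let $V(x)=\sum_i\phi(x-y_i)$, where
$\phi\ge0$ is continuous, compactly supported and not identically zero. Then (A3) holds.

\begin{example}\textbf{(Stable processes)}
Let $X$ be generated by $-(-\Delta)^{\alpha/2}$, with $0<\alpha<2$. Then (A1) holds with $\beta=\alpha$, and (A2) is
classical. Let $\lambda_\alpha$ be the lowest Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in the ball of unit volume. By
\cite{DV,Ok} and the Faber--Krahn inequality, (A4) holds with
$$
\gamma=\frac d{d+\alpha},\qquad
\kappa=\frac{d+\alpha}{\alpha}\,\rho^{\alpha/(d+\alpha)}\Big(\frac{\alpha\lambda_\alpha}{d}\Big)^{d/(d+\alpha)} .
$$
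Here $p=\gamma$, and Theorem \ref{thm:as} gives \eqref{eq:stable}. Thus the quenched constant at intensity $\rho$ equals
the annealed constant at intensity $(1+\alpha/d)\rho$. For the Cauchy process on the line, almost surely
$$
\lim_{t\to\infty}t^{-1/2}\log u(t,x)=-2\sqrt{2\rho\lambda_1},
$$
and $S$ has the law of $1/(2G^2)$ with $G$ a standard normal variable.

The sum of the squares of the $\mathrm{PD}(p,0)$ weights has mean $1-p$. So by Theorem \ref{thm:law}\,(ii), two independent
particles conditioned to survive in the same environment end in the same cube with averaged probability tending to
$\alpha/(d+\alpha)$.
\end{example}

\begin{example}\textbf{(Layered stable processes)}
Let $\nu(z)=|z|^{-d-\alpha}$ for $|z|\le1$ and $\nu(z)=|z|^{-d-\beta}$ for $|z|>1$, where $0<\alpha<2<\beta$. Conditions
(A1)--(A2) hold, and the process has finite variance. By \cite{Ok}, (A4) holds with $\gamma=d/(d+2)$ and with the constant
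$\kappa$ of the Brownian motion having the same covariance. Theorem \ref{thm:as} gives, almost surely,
$$
\lim_{t\to\infty}t^{-d/(d+2)}\log u(t,x)=-\Big(1+\frac\beta d\Big)^{2/(d+2)}\kappa .
$$
The annealed constant depends on the process only through its covariance, while the quenched constant also determines the
tail exponent $\beta$.
\end{example}

\begin{example}\textbf{(Brownian motion)}
Brownian motion does not satisfy (A1), and the conclusions above fail for it. Its quenched rate $t/(\log t)^{2/d}$ is of
larger order than the annealed rate $t^{d/(d+2)}$ \cite{Sz}. This agrees with the formal limit $\beta\to\infty$ in the
previous example. In that limit the ratio of the two constants diverges, and $\mathrm{PD}(p,0)$ degenerates to a single atom,
in line with the localization in one ball proved for the simple random walk in \cite{DX}.
\end{example}

\end{document}
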